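# Sharp variational source conditions and converse results for the reconstruction of distributed fluxes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of a flux on an inaccessible boundary $\Gamma$ from remote measurements. Chen, Yousept and Zou proved a logarithmic variational source condition for this problem, on an admissible set that depends on the unknown flux. We find the optimal exponent on that set. We then remove the set and prove the optimal source condition on all of $L^2(\Gamma)$, for Lipschitz anisotropic conductivities and a class of boundaries containing all $C^{1,\mathrm{Dini}}$ surfaces and all convex cavities. For $C^{1,\mathrm{Dini}}$ boundaries, the rate $|\log\delta|^{-s}$ holds if and only if the flux lies in $B^s_{2,\infty}$. For planar isotropic conductors, we determine the optimal rate for every Lipschitz curve.

## 1. Introduction

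### 1.1 The problem

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected Lipschitz domain whose boundary is the disjoint union of nonempty compact sets $\Gamma_a$ and $\Gamma$. Let $a$ be a symmetric, uniformly positive definite, Lipschitz matrix function. Put $L=\operatorname{div}(a\nabla\cdot)$ and let $\partial_\nu$ be the outward conormal derivative. Let $0\le k\in L^\infty(\Gamma_a)$, $k\not\equiv0$, and let $\Sigma\subset\Gamma_a$ be nonempty and relatively open.

For fixed $f_0\in L^2(\Omega)$ and $u_a\in L^2(\Gamma_a)$, define $A(q)=u|_\Sigma$, where
$$-Lu=f_0\ \text{ in }\Omega,\qquad -\partial_\nu u=k(u-u_a)\ \text{ on }\Gamma_a,\qquad -\partial_\nu u=q\ \text{ on }\Gamma .$$
Norms without a subscript are those of $L^2(\Gamma)$ or $L^2(\Sigma)$. Functions are real; for complex fluxes, apply the linear estimates below to real and imaginary parts.

The form $\mathcal E(u,w)=\int_\Omega a\nabla u\cdot\nabla w+\int_{\Gamma_a}kuw$ is coercive on $H^1(\Omega)$, and we write $\mathcal E(u)=\mathcal E(u,u)$. Define $u_p$ and $v_g$ by
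$$\mathcal E(u_p,w)=\int_\Gamma pw,\qquad \mathcal E(v_g,w)=\int_\Sigma gw\qquad(w\in H^1(\Omega)).$$
With $Tp=u_p|_\Sigma$, we have $A(q)=A(0)-Tq$ and $T^*g=v_g|_\Gamma$.

The variational source condition (VSC) for the true flux $q^\dagger$ is
$$\tfrac14\|q-q^\dagger\|^2\le\tfrac12\|q\|^2-\tfrac12\|q^\dagger\|^2+\Psi\big(\|A(q)-A(q^\dagger)\|\big).\tag{1}$$
Here $\Psi$ is a concave index function: it is continuous and strictly increasing, with $\Psi(0)=0$.

Given data with $\|y^\delta-A(q^\dagger)\|\le\delta\le1$, let $q^\delta$ minimize
$$\delta^{-1}\|A(q)-y^\delta\|^2+\tfrac12\|q\|^2\tag{2}$$
over $L^2(\Gamma)$. This parameter choice uses no information about $q^\dagger$. Throughout,
$$\ell(\delta)=\log(e+1/\delta).$$

### 1.2 Previous results

Chen, Yousept and Zou [6] assume that $\Omega$ and a scalar conductivity are $C^{1,1}$, that $k$ is $C^1$ and positive, and that $\Sigma=\Gamma_a$. For $q^\dagger\in H^s(\Gamma)$, $0<s\le\frac12$, they prove (1) on
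$$\mathcal U=\{q:\|q-q^\dagger\|_{H^{1/2}(\Gamma)}\le M_0\},$$
with $\Psi=O(\ell^{-\gamma})$ for each $\gamma<4s/(1+2s)$. Chen, Jiang, Yousept and Zou [5] later obtained VSCs for Robin and flux problems with partial measurements, on $C^{1,1}$ domains with $d=2,3$.

For the underlying Cauchy problem, Bourgeois [3] proved nearly optimal logarithmic stability on $C^{1,1}$ domains. Badra, Caubet and Dardé [2] obtained the modulus $1/\log$ for Stokes systems on $C^2$ domains. Logarithmic estimates on Lipschitz domains are in [1, 4], and logarithmic instability for general coefficients is in [10].

Hohage and Weidling [9] showed that VSCs characterize convergence rates for linear problems. They identified VSCs with Besov regularity when $T^*T$ is a function of a Laplace–Beltrami operator. Hohage [8] identified logarithmic source sets with Sobolev spaces in examples of this kind. That structure is unavailable for general domains, variable coefficients or partial data.

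### 1.3 New results

Put $\|f\|_s=\|(1-\Delta_\Gamma)^{s/2}f\|$. This is the $H^s(\Gamma)$ norm for $|s|\le1$, and for all $s$ if $\Gamma$ is smooth. Call $s$ *admissible* if $0<s<1$, or if $s>0$ and both $\Gamma$ and $a$ are $C^\infty$.

Let $P_\mu$ be the spectral projector of $(1-\Delta_\Gamma)^{1/2}$ for $[0,\mu]$. For admissible $s$, the Besov space $B^s_{2,\infty}(\Gamma)\supsetneq H^s(\Gamma)$ has the norm
$$|f|_s=\|f\|+\sup_{\mu\ge1}\mu^s\|(I-P_\mu)f\|.$$

A *modulus* is a positive, bounded, nondecreasing function $\omega$ on $(0,\infty)$ with $\omega(t)/t$ nonincreasing. It is *Dini* if $\int_0^1\omega(t)\,dt/t<\infty$.

We call $\Gamma$ *$\omega$-convex* if it is covered by finitely many Lipschitz charts $\Omega=\{x_d>\psi(x')\}$ such that, on each ball of radius $t$ in its domain, $\psi$ differs from some concave function by at most $t\omega(t)$. Every Lipschitz boundary is $\omega$-convex for a constant $\omega$. We call $\Gamma$ *Dini-convex* if $\omega$ can be chosen Dini. This class contains:

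- all $C^{1,\mathrm{Dini}}$ boundaries, that is, those for which $\nabla\psi$ has a Dini modulus of continuity;
- the boundaries of all convex cavities, including polyhedral ones.

**Theorem 1 (optimal source conditions).** Let $s$ be admissible and $R>0$.

**(a)** Let $\Gamma$ be Dini-convex. There is a concave index function with
$$\Psi(\delta)\le CR^2\,\ell(\delta/R)^{-2s}\qquad(0<\delta\le R)$$
such that (1) holds for all $q\in L^2(\Gamma)$ whenever $|q^\dagger|_s\le R$. Moreover, $\|q^\delta-q^\dagger\|\le C_R\,\ell(\delta)^{-s}$. For an arbitrary Lipschitz $\Gamma$, the same holds with $\ell$ replaced by $\ell^\beta$ for some $\beta\in(0,1]$.

**(b)** For every Lipschitz $\Gamma$, the best worst-case error over all reconstruction maps $\mathcal R$,
$$\operatorname{err}_s(\delta)=\inf_{\mathcal R}\sup\{\|\mathcal R(y)-q\|:\ \|q\|_s\le1,\ \|A(q)-y\|\le\delta\},$$
is at least $c\,\ell(\delta)^{-s}$ for small $\delta$. Hence both orders in (a) are optimal for every Dini-convex $\Gamma$.

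**(c)** Let $\Gamma$ be Dini-convex, $s\le\frac12$ and $|q^\dagger|_s\le R$. Then (1) holds on $\mathcal U$ with $\Psi=O(\ell^{-(s+1/2)})$. Any $\Psi$ that works for all $\|q^\dagger\|_s\le1$ satisfies $\Psi\ge c\,\ell^{-(s+1/2)}$ near $0$.

Since $s+\frac12\ge 4s/(1+2s)$, part (c) strictly improves the main theorem of [6] for every $s$. The constraint $q\in\mathcal U$ carries information about the unknown $q^\dagger$, which explains why (c) can give a larger exponent than (a). In fact, by (5) below, the minimizer of (2) over $\mathcal U$ has squared error $O(\ell^{-1})$ for every $q^\dagger\in L^2(\Gamma)$.

**Theorem 2 (converse).** Let $\Gamma$ be $C^{1,\mathrm{Dini}}$ and $s$ admissible. For $q^\dagger\in L^2(\Gamma)$ the following are equivalent:

1. $q^\dagger\in B^s_{2,\infty}(\Gamma)$.
2. The VSC holds on $L^2(\Gamma)$ with $\Psi(\delta)=O(\ell(\delta)^{-2s})$ as $\delta\to0$.
3. $\|q^\delta-q^\dagger\|=O(\ell(\delta)^{-s})$, uniformly in the data $y^\delta$.

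Moreover, the classical logarithmic source set is a Sobolev space:
$$\operatorname{ran}\,\ell(T^*T)^{-s}=H^s(\Gamma).$$

Now let $d=2$ and let $\Gamma$ be a Lipschitz Jordan curve. Let $\Phi$ map the unit disc $\mathbb D$ conformally onto the component of $\widehat{\mathbb C}\setminus\Gamma$ containing $\Omega$. Put
$$\varepsilon_\Gamma(\lambda)=\max\{\operatorname{length}\Phi(I):\ I\subset\partial\mathbb D\text{ an arc of length }1/\lambda\}.$$
An analogous scale appears in Dzyadyk's theory of complex polynomial approximation.

**Theorem 3 (every planar Lipschitz curve).** Let $a=\alpha I$ with $\alpha$ scalar, and let $0<s<1$. Then Theorem 1(a) holds with $1/\ell$ replaced by $\varepsilon_\Gamma(\ell)$, and
$$\operatorname{err}_s(\delta)\asymp\varepsilon_\Gamma(\ell(\delta))^s\qquad(\delta\to0).$$

*Polygons.* Let $\vartheta$ be the smallest angle of a polygon $\Gamma$, measured in $\Omega$. The Schwarz–Christoffel formula gives
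$$\operatorname{err}_s(\delta)\asymp\ell(\delta)^{-s\min(1,\vartheta/\pi)}.$$

*The Dini condition cannot be dropped.* Take the classical example $\Phi(\zeta)=2\zeta+(1-\zeta)\log(1-\zeta)$. Its derivative $1-\log(1-\zeta)$ has real part at least $1-\log2$ and continuous argument on $\overline{\mathbb D}$. So $\Gamma=\Phi(\partial\mathbb D)$ is a $C^1$ Jordan curve. But $\varepsilon_\Gamma(\lambda)\asymp\lambda^{-1}\log\lambda$ for large $\lambda$, so $\operatorname{err}_s\asymp(\ell^{-1}\log\ell)^s$.

We do not determine the best rate for boundaries that are neither Dini-convex nor covered by Theorem 3.

## 2. Reduction to three inequalities

Let $m$ be the smallest integer larger than $s$. A *resolution function* is a nonincreasing function $\varepsilon$ on $[1,\infty)$ that tends to $0$ and satisfies $\varepsilon(\lambda)\ge c/\lambda$ and $\varepsilon(\lambda)\le2\varepsilon(2\lambda)$. Examples are $\lambda^{-\beta}$, $0<\beta\le1$, and $\varepsilon_\Gamma$.

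We shall prove inequalities of Jackson, Bernstein and instability type for all large $\lambda$:
$$\|p\|_{-m}\le C\big(\varepsilon(\lambda)^m\|p\|+e^\lambda\|Tp\|\big)\quad\text{for all }p\in L^2(\Gamma),\tag{J}$$
$$\|T^*g\|_m\le C\big(\lambda^m\|T^*g\|+e^{-\lambda}\|g\|\big)\quad\text{for all }g\in L^2(\Sigma),\tag{B}$$
$$\|p\|_m\le C\varepsilon(\lambda)^{-m}\|p\|\ \text{ and }\ \|Tp\|\le e^{-\lambda}\|p\|\quad\text{for some }p\ne0.\tag{I}$$

| Inequality | Boundary | $\varepsilon(\lambda)$ | Section |
|---|---|---|---|
| (J) | Dini-convex | $1/\lambda$ | 4 |
| (J) | Lipschitz | $\lambda^{-\beta}$ | 4 |
| (B) | $C^{1,\mathrm{Dini}}$ | not used | 5 |
| (I) | Lipschitz | $1/\lambda$ | 6 |
| (J), (I) | as in Theorem 3 | $\varepsilon_\Gamma(\lambda)$ | 7 |

By rescaling $\lambda$, it suffices to prove these with $e^{C\lambda}$ and $Ce^{-c\lambda}$ in place of $e^{\lambda}$ and $e^{-\lambda}$. After enlarging $C$, (J) and (B) hold for all $\lambda\ge1$. Note that (J) implies that $T$ is injective.

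We first deduce the theorems from these inequalities.

**Upper bounds in Theorems 1(a) and 3.** We use the splitting strategy of [9]. With $p=q^\dagger-q$, (1) is equivalent to
$$(q^\dagger,p)\le\tfrac14\|p\|^2+\Psi(\|Tp\|).$$
Dyadic summation gives $\|P_\mu q^\dagger\|_m\le CR\mu^{m-s}$. Split $q^\dagger$ at $\mu=1/\varepsilon(\lambda)$ and apply (J):
$$(q^\dagger,p)\le R\mu^{-s}\|p\|+CR\mu^{m-s}\|p\|_{-m}\le CR\big(\varepsilon(\lambda)^s\|p\|+e^{2\lambda}\|Tp\|\big).\tag{3}$$
By Young's inequality, (1) holds with
$$\Psi(\delta)=C\inf_{\lambda\ge1}\big(R^2\varepsilon(\lambda)^{2s}+Re^{2\lambda}\delta\big).$$
This is an infimum of affine functions whose slopes are bounded below by a positive constant, and it tends to $0$ with $\delta$. It is therefore a concave index function. The choice $\lambda=1+\ell(\delta/R)/4$ gives $\Psi(\delta)\le CR^2\varepsilon(\ell(\delta/R))^{2s}$ for $\delta\le R$.

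Comparing the values of (2) at $q^\delta$ and $q^\dagger$, and then using (1), gives
$$\|T(q^\delta-q^\dagger)\|\le C_R\sqrt\delta,\qquad \tfrac14\|q^\delta-q^\dagger\|^2\le\delta+\Psi(C_R\sqrt\delta).\tag{4}$$
This proves the stated rates.

**Lower bounds in Theorems 1(b) and 3.** Take $p$ from (I) with $\lambda=\ell(\delta)$. Interpolation gives $\|p\|_s\le C\varepsilon(\lambda)^{-s}\|p\|$. Normalize $\|p\|_s=1$. Then $\|Tp\|\le\delta$, so both $p$ and $-p$ are compatible with the datum $A(0)$. Hence
$$\operatorname{err}_s(\delta)\ge\|p\|\ge c\,\varepsilon(\lambda)^s.$$
By (4), no $\Psi=o(\varepsilon(\ell)^{2s})$ can work on the whole unit ball of $H^s$.

**Theorem 1(c).** We have $\|p\|\le\mu^{-1/2}\|p\|_{1/2}+\mu\|p\|_{-1}$ for all $\mu>0$. Take $\mu$ to be a small multiple of $\lambda$, use (J) and absorb:
$$\|p\|\le C\big(\lambda^{-1/2}\|p\|_{1/2}+e^{2\lambda}\|Tp\|\big).\tag{5}$$
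Inserting (5) in (3) gives (1) on $\mathcal U$ with
$$\Psi(\delta)=CR\inf_{\lambda\ge1}\big(M_0\lambda^{-s-1/2}+e^{2\lambda}\delta\big)=O\big(\ell(\delta)^{-s-1/2}\big).$$

For optimality, take $p$ from (I) with $\lambda=\ell(\delta)$, normalized by $\|p\|=\theta\lambda^{-1/2}$. Put $q^\dagger=p/\|p\|_s$ and $q=q^\dagger-p$. Since $\|p\|_{1/2}\le C\theta$, we have $q\in\mathcal U$ for small fixed $\theta$. Then (1) gives
$$\Psi(\delta)\ge c\theta\lambda^{-s-1/2}-\tfrac14\theta^2\lambda^{-1}\ge c'\lambda^{-s-1/2},$$
after decreasing $\theta$ if necessary.

**Theorem 2.** The implications $1\Rightarrow2\Rightarrow3$ were proved above. Assume 3, and let $f_j$ minimize (2) for exact data and $\delta=\delta_j=\exp(-2^j)$. Then $\|f_j-q^\dagger\|\le C2^{-js}$. The Euler equation and the first bound in (4) give
$$f_j=T^*g_j,\qquad g_j=2\delta_j^{-1}T(q^\dagger-f_j),\qquad\|g_j\|\le C\delta_j^{-1/2}.$$
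By (B) with $\lambda=2^j$, we get $\|f_{j+1}-f_j\|_m\le C2^{j(m-s)}$, and hence $\|f_j\|_m\le C2^{j(m-s)}$. Therefore
$$\|(I-P_{2^j})q^\dagger\|\le\|q^\dagger-f_j\|+2^{-jm}\|f_j\|_m\le C2^{-js},$$
which is statement 1.

For the last assertion, let $E_\lambda$ be the spectral projector of $\ell(T^*T)$ for $[0,\lambda]$, with $\lambda\ge4$. On $\ker E_\lambda$ we have $\|Tp\|\le Ce^{-\lambda/2}\|p\|$, so (J) at $\lambda/4$ gives $\|p\|_{-m}\le C\lambda^{-m}\|p\|$. By duality,
$$\|(I-E_\lambda)f\|\le C\lambda^{-m}\|f\|_m.$$
Every $f\in\operatorname{ran}E_\lambda$ equals $T^*g$ with $\|g\|\le e^{\lambda/2}\|f\|$, so (B) gives $\|f\|_m\le C\lambda^m\|f\|$.

By the Jackson–Bernstein theorem [7, Ch. 7, Thm. 9.1], these two inequalities identify $(L^2,H^m)_{s/m,2}=H^s$ with
$$\Big\{f:\ \sum_j2^{2js}\|(I-E_{2^j})f\|^2<\infty\Big\}.$$
By the spectral theorem, this set is the domain of $\ell(T^*T)^s$. ∎

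## 3. A Carleman estimate near a rough boundary

Fix a modulus $\omega$ and put $\kappa(t)=\omega(t)/t$. Then $\kappa\le C/t$ and $|\kappa'|\le\kappa/t$ a.e. Write $d_\Gamma$ for the distance to $\Gamma$.

For a sign $\sigma=\pm1$, we consider a smooth function $\rho$ on a one-sided neighbourhood of $\Gamma$ such that
$$\begin{gathered}\rho\asymp d_\Gamma,\qquad|\nabla\rho|\asymp1,\qquad|D^j\rho|\le C\rho^{1-j}\quad(j=2,3),\\ \sigma D^2\rho\ge-C\kappa(\rho)I,\qquad|\nabla a|\le C\kappa(\rho).\end{gathered}\tag{H$_\sigma$}$$
In Lemmas 5, 6 and 8, the last condition replaces Lipschitz continuity of $a$. This generality is needed in Section 7.

For small fixed $t_0\le1$, put
$$\mathcal C=\{0<\rho<t_0\},\qquad\mathcal K=\{t_0/2<\rho<t_0\},\qquad e_r(u)=|\nabla u|^2+r^{-2}u^2.$$

**Lemma 4.** If $\Gamma$ is $\omega$-convex, some $\rho$ satisfies (H$_+$). If $\Gamma$ is $C^{1,\mathrm{Dini}}$, some $\rho$ satisfies both (H$_+$) and (H$_-$) with a Dini modulus.

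*Proof.* We use Lieberman's regularized distance [12]. Let $\phi\ge0$ be a mollifier supported in the unit ball. In the $i$-th chart put
$$G(x',t)=(1+\operatorname{Lip}\psi)\,t+\int\psi(x'+tz)\phi(z)\,dz.$$
Then $G_t\asymp1$ and $|D^jG|\le Ct^{1-j}$ for $j=1,2,3$. The equation $x_d=G(x',\rho_i(x))$ therefore defines a smooth $\rho_i\asymp d_\Gamma$ with $|D^j\rho_i|\le C\rho_i^{1-j}$. Differentiating it gives
$$G_t\nabla\rho_i=\int(-\nabla\psi(x'+\rho_iz),1)\,\phi(z)\,dz,\qquad G_tD^2\rho_i(\xi,\xi)=-D^2G(\tilde\xi,\tilde\xi),\tag{6}$$
where $\tilde\xi=(\xi',\nabla\rho_i\cdot\xi)$.

On the ball $B(x',2t)$, write $\psi$ as a concave function plus an error of size $O(t\omega(t))$. The concave part contributes to $G$ a function that is jointly concave in $(x',t)$. The error contributes $O(\kappa(t))$ to $D^2G$, as one sees by putting the derivatives on the kernel. Thus $D^2\rho_i\ge-C\kappa(\rho_i)I$. In the $C^{1,\mathrm{Dini}}$ case the concave part can be taken affine, so $|D^2\rho_i|\le C\kappa(\rho_i)$.

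Set $\rho=\sum\chi_i\rho_i$, where $(\chi_i)$ is a smooth partition of unity near $\Gamma$. Then
$$\nabla\rho=\sum\chi_i\nabla\rho_i+O(d_\Gamma),\qquad D^2\rho=\sum\chi_iD^2\rho_i+O(1),\qquad D^3\rho=O(d_\Gamma^{-2}).$$
It remains to bound $|\nabla\rho|$ from below. By (6), each $\nabla\rho_i(x)$ is an integral of inward unit normals at points within $Cd_\Gamma(x)$ of $x$, against a positive density of mass comparable to $1$. For $x$ close to $\Gamma$, all these points lie in one chart. The vertical direction $e$ of that chart then satisfies $e\cdot\nabla\rho_i(x)\ge c$ for every relevant $i$. Hence $|\nabla\rho|\ge c/2$ near $\Gamma$. ∎

**Lemma 5.** Assume (H$_\sigma$), with $\omega$ Dini if $\sigma=-1$. Let $W>0$ be smooth with $|D^jW|\le C_W\rho^{-j}W$ for $j=1,2$. For $0<r<t_0/8$ there is a function $h$ on $[r,t_0]$ such that every solution $u\in H^1(\mathcal C)$ of $Lu=0$ satisfies
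$$\int_{2r<\rho<t_0/2}\frac{r^2}{\rho^2}e^{2h(\rho)}W^2e_r(u)\le C\int_{r<\rho<2r}W^2e_r(u)+C\int_{\mathcal K}e^{2h(\rho)}W^2e_1(u).\tag{7}$$
If $\sigma=-1$, then $-h(t)\asymp t/r-1$. If $\sigma=1$, then for a constant $K$,
$$t/r-1\le h(t)\le C\Lambda(r),\qquad\Lambda(r):=\frac1r\exp\Big(K\int_r^1\kappa\Big).$$
The constants are independent of $r$ and $u$, and depend on $W$ only through $C_W$.

*Proof. Step 1: the weight.* We shall choose first $K\ge1$ and then $\tau_0\ge1$ large. On $[r,t_0]$ put
$$\kappa_r(t)=\kappa(t)+r^{1/2}t^{-3/2},\qquad\tau(t)=\frac{\tau_0}r\exp\Big(\sigma K\int_r^t\kappa_r\Big),\qquad h(t)=\sigma\int_r^t\tau.$$
Then $h'=\sigma\tau$ and $\eta:=h''=K\kappa_r\tau$. Since $\int_r^\infty r^{1/2}t^{-3/2}dt=2$, the asserted bounds on $h$ hold once $K$ and $\tau_0$ are fixed, and $|h|\le C$ on $[r,2r]$. With constants depending on $K$ but not on $\tau_0$,
$$\tau\ge c\tau_0/r,\qquad t^2\eta\ge c\tau_0,\qquad\eta\le C\tau/t,\qquad|\eta'|\le C\tau/t^2.\tag{8}$$
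From now on, $\tau,\eta,\kappa$ are evaluated at $\rho$.

*Step 2: a positive commutator.* Put
$$\varphi=h(\rho),\qquad Y=a\nabla\varphi,\qquad V=Y\cdot\nabla\varphi,$$
$$c_0=\inf_{\mathcal C} a\nabla\rho\cdot\nabla\rho,\qquad b=\operatorname{tr}(aD^2\varphi)+c_0\eta.$$
On $\{r\le\rho\le t_0\}$, the functions $Y,V,b$ are Lipschitz. For $w\in H^2$ with compact support in $\{r<\rho<t_0\}$,
$$e^\varphi L(e^{-\varphi}w)=Sw+Zw+(b-\operatorname{div}Y)w,$$
where $Sw=Lw+Vw$ and $Zw=-2Y\cdot\nabla w-bw$. Integration by parts gives
$$\begin{aligned}\int Sw\,Zw={}&\int\Big[2D^2\varphi(a\nabla w,a\nabla w)+(b-\operatorname{div}Y)\,a\nabla w\cdot\nabla w+O(\kappa\tau)|\nabla w|^2\Big]\\&+\int\Big[2D^2\varphi(Y,Y)-(b-\operatorname{div}Y)V+O(\kappa\tau^3)\Big]w^2+\int w\,a\nabla w\cdot\nabla b.\end{aligned}$$
The $O$-terms collect the derivatives of $a$. We also have
$$b-\operatorname{div}Y=c_0\eta+O(\kappa\tau),\qquad D^2\varphi\ge\eta\,\nabla\rho\otimes\nabla\rho-C\kappa\tau I,$$
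and $(Y\cdot\nabla\rho)^2\ge c_0V\ge c_0^2\tau^2$. None of these constants depends on $K$ or $\tau_0$.

The first two integrals are therefore together at least $\int(c\eta-C\kappa\tau)(|\nabla w|^2+\tau^2w^2)$. As $\kappa\tau\le\eta/K$, we can fix $K$ so that this is at least $cX$, where
$$X=\int\eta\,(|\nabla w|^2+\tau^2w^2).$$
By (8) and (H$_\sigma$), we have $|\nabla b|\le C\tau/\rho^2$, and
$$\Big|\int w\,a\nabla w\cdot\nabla b\Big|+\int(b-\operatorname{div}Y)^2w^2\le\frac C{\tau_0}X.$$
Since $\int(Sw+Zw)^2\ge2\int Sw\,Zw$, it follows that $X\le C\int|e^\varphi L(e^{-\varphi}w)|^2$ for large $\tau_0$. In terms of $z=e^{-\varphi}w$,
$$\int\eta e^{2\varphi}(|\nabla z|^2+\tau^2z^2)\le C\int e^{2\varphi}|Lz|^2,\tag{9}$$
with $C$ independent of $\tau_0$.

*Step 3: cutting off.* Take $z=\chi(\rho)Wu$, where $\chi\in C_c^\infty(r,t_0)$ equals $1$ on $[2r,t_0/2]$ and $|\chi^{(j)}(t)|\le Ct^{-j}$. This is permitted because $u\in H^2_{\rm loc}$. We have
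$$|Lz|^2\le C\rho^{-2}W^2(|\nabla u|^2+\rho^{-2}u^2).$$
On $\{2r<\rho<t_0/2\}$, for large $\tau_0$,
$$|\nabla z|^2+\tau^2z^2\ge\tfrac12W^2(|\nabla u|^2+\tau^2u^2).$$
By (8), the contribution of this region to the right side of (9) is absorbed by the left side when $\tau_0$ is large. Fix such a $\tau_0$, use $\eta\ge c\rho^{-2}$ and $\tau\ge c/r$, and multiply by $r^2$. This gives (7). ∎

## 4. Proof of (J)

We use two published results.

**Nečas' estimate** ([14, Ch. 5], [13, Thm. 4.24]). Let $U$ be a bounded Lipschitz domain, $u\in H^1(U)$ and $Lu\in L^2(U)$. Then each of $\|u\|_{H^1(\partial U)}$ and $\|\partial_\nu u\|_{L^2(\partial U)}$ is at most $C$ times the sum of the other, $\|u\|_{H^1(U)}$ and $\|Lu\|_{L^2(U)}$. The constant depends only on the Lipschitz character of $U$ and the bounds on $a$. The estimate localizes by means of cutoffs.

**Interior stability** ([1, Thm. 1.7] and Caccioppoli's inequality). Let $\mathcal K\Subset\Omega$ and let $\Sigma'\subset\partial\Omega$ be an open coordinate patch. There is $\gamma\in(0,1)$ such that solutions of $Lu=0$ satisfy
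$$\|u\|_{H^1(\mathcal K)}\le C\big(\|u\|_{H^{1/2}(\Sigma')}+\|\partial_\nu u\|_{H^{-1/2}(\Sigma')}\big)^\gamma\|u\|_{H^1(\Omega)}^{1-\gamma}.$$

On $\Gamma_a$ we have $\partial_\nu u_p=-ku_p$, so Nečas' estimate gives $\|u_p\|_{H^1(\Gamma_a)}\le C\|u_p\|_{H^1(\Omega)}$. By interpolation, the Cauchy data on a patch $\Sigma'\Subset\Sigma$ are bounded by $C\|Tp\|^{1/2}\|u_p\|_{H^1(\Omega)}^{1/2}$. Young's inequality now gives, for each fixed $N$ and all $\lambda\ge1$,
$$e^{N\lambda}\|u_p\|^2_{H^1(\mathcal K)}\le e^{-\lambda}\mathcal E(u_p)+e^{C_N\lambda}\|Tp\|^2.\tag{10}$$

We also need an elementary trace inequality. For small $t$, integration along vertical segments in the charts gives
$$\|u\|_{L^2(\Gamma)}^2\le Ct\int_\Omega|\nabla u|^2+\frac Ct\int_{t<d_\Gamma<Ct}u^2.\tag{11}$$

**Lemma 6.** Assume (H$_+$). For each integer $n\ge0$, all small $r$, and all solutions $u\in H^1(\mathcal C)$ of $Lu=0$,
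$$\int_{\mathcal C}(1+\rho/r)^{2n}u^2\le Cr^2\int_{\mathcal C}|\nabla u|^2+e^{C\Lambda(r)}\|u\|^2_{H^1(\mathcal K)}.$$

*Proof.* Let $X$ denote the right side, with $C$ large, and let $X_0=\int_{\rho<2r}u^2$. Lemma 5 with $W=1$ gives
$$\int_{2r<\rho<t_0/2}e^{\rho/r}u^2\le C(X_0+X).\tag{12}$$
Let $N\ge2$. In each chart, compare $u$ with its vertical translate by a fixed large multiple of $Nr$. For small $r$ this gives
$$X_0\le C\int_{Nr<\rho<t_0/2}u^2+C_Nr^2\int_{\mathcal C}|\nabla u|^2,$$
with $C$ independent of $N$. By (12), $X_0\le Ce^{-N}X_0+C_NX$. Fixing $N$ large gives $X_0\le CX$. Now (12) bounds the integral over $\{\rho<t_0/2\}$. On $\mathcal K$ the weight is at most $e^{C\Lambda(r)}$, since $\Lambda(r)\ge1/r$. ∎

**Lemma 7.** Let $\varepsilon$ be a resolution function and $\mathcal K\Subset\Omega$. Suppose that for all $p$ and all large $\lambda$,
$$\|u_p\|^2_{L^2(\Gamma)}\le C\varepsilon(\lambda)\mathcal E(u_p)+e^{C\lambda}\|u_p\|_{H^1(\mathcal K)}^2.\tag{13}$$
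Then (J) holds with $m=1$.

*Proof.* Use (10) and $\mathcal E(u_p)\le\|p\|\,\|u_p\|_{L^2(\Gamma)}$ to get
$$\|u_p\|_{L^2(\Gamma)}\le C\varepsilon(\lambda)\|p\|+e^{C\lambda}\|Tp\|.\tag{14}$$
For $f\in H^1(\Gamma)$, let $F$ minimize $\mathcal E$ among functions with trace $f$ on $\Gamma$. Nečas' estimate gives $\|\partial_\nu F\|_{L^2(\Gamma)}\le C\|f\|_1$. Also
$$(p,f)=\mathcal E(u_p,F)=\int_\Gamma u_p\,\partial_\nu F.$$
Hence $\|p\|_{-1}\le C\|u_p\|_{L^2(\Gamma)}$, and (14) finishes the proof. ∎

**The case $m=1$.** Lemmas 4 and 6, together with (11) at $t=r=\varepsilon(\lambda)$, give (13) whenever $\Lambda(\varepsilon(\lambda))\le C\lambda$. If $\omega$ is Dini, this holds for $\varepsilon=1/\lambda$. If $\omega$ is constant, it holds for $\varepsilon=\lambda^{-\beta}$ with $\beta=1/(1+K\omega)$.

**The smooth case.** Let $n\ge1$ and $f\in H^{n+3/2}(\Gamma)$. Since $\Gamma$ is noncharacteristic, the conditions
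$$F=f,\qquad\partial_\nu F=0,\qquad \partial_t^j(LF)=0\quad(0\le j<n)\qquad\text{on }\Gamma,$$
where $t$ is the normal coordinate, recursively determine traces $\partial_t^jF\in H^{n+3/2-j}(\Gamma)$ for $j\le n+1$. The inverse trace theorem provides such an $F\in H^{n+2}(\Omega)$, vanishing outside $\mathcal C$, with norm at most $C\|f\|_{n+3/2}$.

Then $LF\in H_0^n(\Omega)$, so Hardy's inequality gives
$$|(p,f)|=\Big|\int u_p\,LF\Big|\le C\|\rho^nu_p\|_{L^2(\mathcal C)}\|f\|_{n+3/2}.$$
By (14), $\mathcal E(u_p)\le C\lambda^{-1}\|p\|^2+e^{C\lambda}\|Tp\|^2$. Lemma 6 with $r=1/\lambda$ and (10) therefore give
$$\|\rho^nu_p\|_{L^2(\mathcal C)}^2\le C\lambda^{-2n-3}\|p\|^2+e^{C\lambda}\|Tp\|^2.$$
This is (J) with order $m'=n+3/2$. Every order $m<m'$ follows from $\|p\|_{-m}\le\lambda^{-m}\|p\|+\lambda^{m'-m}\|p\|_{-m'}$. ∎

## 5. Proof of (B)

We now use the opposite sign in Lemma 5.

**Lemma 8.** Assume (H$_-$) with $\omega$ Dini. Let $\Gamma$ be $C^1$ and let $a$ be continuous up to $\Gamma$. Let $0<W\le1$ be smooth with $|D^jW|\le C_W(r+\rho)^{-j}W$ for $j=1,2$. Suppose that $v\in H^1(\mathcal C)$ solves $Lv=0$ with $\partial_\nu v=0$ on $\Gamma$, and put
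$$Q(t)=\int_{\rho<t}W^2e_r(v).$$
Then for each fixed $N$ and all small $r$,
$$Q(Nr)\le C_N\big(r^{-1}\|Wv\|^2_{L^2(\Gamma)}+e^{-c/r}\|v\|^2_{H^1(\mathcal K)}\big).$$

*Proof.* Lemma 5 gives
$$Q(Nr)\le C_N\big(Q(2r)+e^{-c/r}\|v\|^2_{H^1(\mathcal K)}\big).\tag{15}$$
We claim that there is a fixed $N_1$ such that, for every $\theta>0$ and $r<r_\theta$,
$$Q(2r)\le\theta\,Q(N_1r)+C_\theta r^{-1}\|Wv\|^2_{L^2(\Gamma)}.\tag{16}$$
Inserting (15) with $N=N_1$ into (16) and choosing $\theta$ small bounds $Q(2r)$. A second use of (15) then proves the lemma.

To prove (16), flatten $\Gamma$ by $C^1$ charts. The transformed coefficients are uniformly continuous. Cover $\{\rho<2r\}$ by half-balls of radius $Cr$, centred on the boundary, whose doubles have bounded overlap. On each double, $W$ is comparable to a constant. After dilation, it suffices to show for small $r$ that
$$\|v\|^2_{H^1(B_1^+)}\le\theta\|v\|^2_{H^1(B_2^+)}+C_\theta\|v\|^2_{L^2(B_2\cap\{x_d=0\})}.$$

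Suppose this fails. Then there are $r_j\to0$ and Neumann solutions $v_j$ with $\|v_j\|_{H^1(B_2^+)}=1$ and $\|v_j\|^2_{H^1(B_1^+)}\ge\theta$, whose traces on $\{x_d=0\}$ tend to $0$. Along a subsequence, the coefficients converge uniformly to a constant elliptic matrix, and $v_j$ converges weakly in $H^1$ and strongly in $L^2$.

The limit solves a constant-coefficient equation and has zero Cauchy data on $\{x_d=0\}$. Its extension by zero solves the same equation in $B_2$, so it vanishes by analyticity. Caccioppoli's inequality for the Neumann problem now gives $v_j\to0$ in $H^1(B_1^+)$, a contradiction. ∎

Take $v=v_g$ and $W=1$. On boundary patches of size $r$, dilated to unit size, apply the local Nečas estimate if $m=1$, and elliptic boundary regularity in the smooth case. Summing over the patches gives
$$\|v|_\Gamma\|_m^2\le Cr^{1-2m}Q(Nr)$$
for a fixed $N$. Since $\|v_g\|_{H^1(\Omega)}\le C\|g\|$, Lemma 8 with $r=1/\lambda$ proves (B). ∎

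## 6. Proof of (I) on every Lipschitz domain

We adapt the determinant method that Li and Wang [11] used to count $L$-harmonic functions.

Take $\rho$ from Lemma 4. For $t\in[t_0/2,t_0]$, the sets $S_t=\{\rho=t\}$ form a compact family of smooth closed hypersurfaces. The domains $\Omega_t=\Omega\setminus\{\rho\le t\}$ are connected, because the flow of $\nabla\rho/|\nabla\rho|^2$ makes the collar a product. Let $\mathcal E_t$ be the form $\mathcal E$ with $\Omega$ replaced by $\Omega_t$. Then
$$\|Tp\|^2\le C\mathcal E_{t_0}(u_p).\tag{17}$$

Let $\lambda$ be large and $n=\operatorname{rank}P_\lambda$. The min–max principle, applied to disjoint bumps, gives $n\ge c\lambda^{d-1}$. Let $M(t)$ be the matrix of the quadratic form $p\mapsto\mathcal E_t(u_p)$ in an orthonormal basis of $\operatorname{ran}P_\lambda$. It satisfies $M(t)\le CI$, and it is positive definite by (17) and the injectivity of $T$. By the coarea formula, $M$ is absolutely continuous, and for almost every $t$,
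$$-M'(t)p\cdot p=\int_{S_t}\frac{a\nabla u_p\cdot\nabla u_p}{|\nabla\rho|}\ge c\|\nabla_{S_t}u_p\|^2_{L^2(S_t)}.$$

Since $u_p$ minimizes $\mathcal E_t$ among functions with the same trace on $S_t$,
$$M(t)p\cdot p\le C\|u_p\|^2_{H^{1/2}(S_t)}.$$
Consider those $p$ for which this trace is orthogonal to the first $\lfloor n/2\rfloor$ Laplace–Beltrami eigenfunctions of $S_t$. They form a subspace of dimension at least $n/2$. The remaining eigenvalues are at least $cn^{2/(d-1)}\ge c\lambda^2$. On this subspace, therefore,
$$\|u_p\|^2_{H^{1/2}(S_t)}\le C\lambda^{-1}\|\nabla_{S_t}u_p\|_{L^2(S_t)}^2.$$

Thus $-M'\ge0$ on the whole space, and $-M'\ge c\lambda M$ on a subspace of at least half the dimension. It follows that
$$-(\log\det M)'=\operatorname{tr}(-M^{-1}M')\ge cn\lambda.$$
Integrating gives $\det M(t_0)\le(Ce^{-c\lambda})^n$, so the smallest eigenvalue of $M(t_0)$ is at most $Ce^{-c\lambda}$. By (17), a corresponding eigenvector satisfies $\|Tp\|^2\le Ce^{-c\lambda}\|p\|^2$. It also satisfies $\|p\|_m\le\lambda^m\|p\|$, since it lies in $\operatorname{ran}P_\lambda$. This proves (I) with $\varepsilon=1/\lambda$. ∎

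## 7. Planar Lipschitz curves

In this section $m=1$. We work in the disc, with $\rho(\zeta)=1-|\zeta|$ and a thin annulus $\mathcal C=\{0<\rho<t_0\}$.

A Lipschitz Jordan curve is a chord-arc curve, hence a quasicircle. So $\Phi$ extends quasiconformally to the sphere, and it is quasisymmetric and Hölder continuous on $\overline{\mathcal C}$ [15, Ch. 5]. Together with Koebe's one-quarter theorem, this gives some $\gamma\in(0,1]$ for which
$$\rho|\Phi'|\le C\,d_\Gamma\circ\Phi\le C\varepsilon_\Gamma(1/\rho)\le C\rho^\gamma\qquad\text{on }\mathcal C.\tag{18}$$
Quasisymmetry and the chord-arc property also show that $I\mapsto\operatorname{length}\Phi(I)$ is a doubling measure on $\partial\mathbb D$.

Write $\tilde u=u\circ\Phi$. The Dirichlet integral is conformally invariant. Hence $H^1$ solutions of $Lu=0$ become $H^1(\mathcal C)$ solutions of $\operatorname{div}(\tilde\alpha\nabla\tilde u)=0$, and the weak homogeneous Neumann condition is preserved. The coefficient $\tilde\alpha=\alpha\circ\Phi$ is continuous on $\overline{\mathcal C}$, and $|\nabla\tilde\alpha|\le C\rho^{\gamma-1}$ by (18). So (H$_+$) and (H$_-$) hold in the annulus with the Dini modulus $\min(t,1)^\gamma$.

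### 7.1 Proof of (J) with $\varepsilon=\varepsilon_\Gamma$

By (18), we can choose $t=C_1\varepsilon_\Gamma(\lambda)$ so that $\rho\le1/\lambda$ implies $d_\Gamma\circ\Phi\le t$. Where $t<d_\Gamma\circ\Phi<Ct$, we then have $\rho>1/\lambda$, and hence $|\Phi'|\le Ct\lambda$. A change of variables and Lemma 6, with $n=0$ and $r=1/\lambda$, give
$$\frac1t\int_{t<d_\Gamma<Ct}u_p^2\le Ct\lambda^2\int_{\mathcal C}\tilde u_p^2\le Ct\,\mathcal E(u_p)+e^{C\lambda}\|u_p\|^2_{H^1(\Phi(\mathcal K))}.$$
With (11), this is (13). Lemma 7 gives (J). ∎

### 7.2 Proof of (I) with $\varepsilon=\varepsilon_\Gamma$

We prove a weighted sampling inequality for $T^*g$. By duality, it yields an almost invisible flux concentrated where harmonic measure is smallest.

*Partition and weight.* Let $r=1/\lambda$, and let $\theta\in(0,\frac12)$ be a constant to be fixed below. Divide $\partial\mathbb D$ into equal arcs $I_j$ of length between $\theta r/2$ and $\theta r$, with midpoints $\zeta_j$. Put $\Gamma_j=\Phi(I_j)$. Number the arcs so that $\Gamma_0$ is the longest and $|j|$ is the cyclic distance from $I_0$. By doubling, there is $N_0>0$, depending only on $\Phi$, such that
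$$|\Gamma_0|\ge c_\theta\,\varepsilon_\Gamma(\lambda),\qquad|\Gamma_j|\ge c(1+|j|)^{-N_0}|\Gamma_0|.\tag{19}$$

Let $\phi_j\ge0$ be the hat function of integral $1$ on the first half of $\Gamma_j$, with respect to arclength. Let $\phi_*$ be the corresponding function on the second half of $\Gamma_0$. The supports of these functions have disjoint interiors, and
$$\|\phi_j\|_1^2\le C|\Gamma_j|^{-3},\qquad\|\phi_*\|_1^2\le C|\Gamma_0|^{-3},\qquad\|\phi_*\|^2\ge|\Gamma_0|^{-1}.$$
The weight
$$W(\zeta)=\big(1+|\zeta-\zeta_0|^2/r^2\big)^{-N_0}$$
satisfies the hypotheses of Lemma 8, uniformly in $r$ and $\theta$. Put $W_j=W(\zeta_j)$.

*Sampling.* Let $v=v_g$. Define $Q$ as in Lemma 8 for $\tilde v$, and put $Q_j=\int_{\mathcal C\cap B(\zeta_j,r)}e_r(\tilde v)$. The De Giorgi–Nash estimates, applied after reflection in the circle, give some $\gamma_1>0$ with
$$\sup_{I_j}\tilde v^2\le CQ_j,\qquad(\operatorname{osc}_{I_j}\tilde v)^2\le C\theta^{\gamma_1}Q_j.$$
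The balls $B(\zeta_j,r)$ overlap at most $C/\theta$ times, so $\sum_jW_j^2Q_j\le C\theta^{-1}Q(r)$.

The number $(T\phi_j,g)=\int_\Gamma\phi_jv$ is an average of the values of $\tilde v$ on $I_j$. Therefore
$$\begin{aligned}r^{-1}\|W\tilde v\|^2_{L^2(\partial\mathbb D)}&\le C\theta\sum_jW_j^2\big[(T\phi_j,g)^2+\theta^{\gamma_1}Q_j\big]\\&\le C\sum_jW_j^2(T\phi_j,g)^2+C\theta^{\gamma_1}Q(r),\end{aligned}$$
with $C$ independent of $\theta$. Insert this in Lemma 8, and fix $\theta$ small enough to absorb the last term. Since $(T\phi_*,g)^2\le CQ_0\le CQ(r)$, we obtain
$$(T\phi_*,g)^2\le C\Big(\sum_jW_j^2(T\phi_j,g)^2+e^{-2c\lambda}\|g\|^2\Big)\qquad\text{for all }g\in L^2(\Sigma).$$

*Duality.* The last inequality says that
$$\big((W_j(T\phi_j,g))_j,\ e^{-c\lambda}g\big)\longmapsto(T\phi_*,g)$$
is a bounded functional on a subspace of $\ell^2\oplus L^2(\Sigma)$. By the Riesz theorem, there are numbers $c_j$ and $y\in L^2(\Sigma)$ with $\sum c_j^2+\|y\|^2\le C$ such that
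$$p=\phi_*-\sum_jc_jW_j\phi_j\qquad\text{satisfies}\qquad Tp=e^{-c\lambda}y.$$
The supports do not overlap, so $\|p\|^2\ge|\Gamma_0|^{-1}\ge c$. Hence $\|Tp\|\le Ce^{-c\lambda}\|p\|$. Finally, $W_j\le C(1+|j|)^{-2N_0}$, so (19) gives
$$\|p\|_1^2\le C|\Gamma_0|^{-3}+C\sum_jc_j^2W_j^2|\Gamma_j|^{-3}\le C|\Gamma_0|^{-3}\le C\varepsilon_\Gamma(\lambda)^{-2}\|p\|^2.$$
This proves (I), and completes the proofs of Theorems 1–3. ∎
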